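\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
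\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\gap}{\mathrm{gap}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{How to Make the Gradient Mapping Small in Any Norm,\\ Using Any Algorithm for the Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for Lipschitz monotone variational inequalities and convex-concave min-max problems, making the residual small is equivalent, up to logarithmic factors, to making the gap small and estimating the operator at one point. This holds in every finite-dimensional normed space, for every class of such operators and for every oracle. The reduction calls an arbitrary gap solver on a ball, moves the center halfway to the solver's output, halves the radius, and repeats. It adds no regularization and uses no inner product. Noiseless polynomial rates for the gap transfer to the residual with no logarithmic loss. As a consequence, the $\widetilde O(\varepsilon^{-2})$ stochastic complexity for the gradient mapping, recently established for constrained Euclidean problems, holds in $\ell_1$, $\ell_p$ $(p\le2)$ and nuclear-norm geometry under any locally bounded variance. We also obtain bounds for $p>2$ and for heavy-tailed noise. For $n\times n$ zero-sum games, we find an $\varepsilon$-well-supported equilibrium in time $\widetilde O(n/\varepsilon^2)$, improving the query bound $\widetilde O(n/\varepsilon^4)$.
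\end{abstract}

\section{Introduction}
Our subject is the convex-concave problem
\begin{equation}\label{eq:minmax}
\min_{\bu\in U}\max_{\bv\in V} f(\bu,\bv),
\end{equation}
where $U$ and $V$ are closed and convex and $f$ is accessed through a possibly noisy oracle. Two standard instances are the matrix game and the Lagrangian of a linearly constrained program,
\begin{equation}\label{eq:examples}
\min_{\bu\in\Delta_n}\max_{\bv\in\Delta_m}\langle A\bu,\bv\rangle
\qquad\text{and}\qquad
\min_{\bu\in\R^n}\max_{\bv\ge0}\ f_0(\bu)+\langle A\bu-\bb,\bv\rangle,
\end{equation}
where $\Delta_n$ is the probability simplex. In both, the natural norm is not Euclidean. For example, a sampled row of a matrix with entries in $[-1,1]$ has $\ell_\infty$ norm at most $1$, but its Euclidean variance can be of order $n$.

\paragraph{Monotone inclusions.}
We therefore work in a finite-dimensional space $E$ with an arbitrary norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. The problem is to
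\begin{equation}\tag{MI}\label{eq:mi}
\text{find }\bx^\star\text{ such that }0\in H(\bx^\star),
\end{equation}
for a maximally monotone $H\colon E\rightrightarrows E^*$. The main case is $H=F+\partial r$, with $F$ monotone and Lipschitz and $r$ convex. Problem \eqref{eq:minmax} corresponds to $F=(\nabla_\bu f,-\nabla_\bv f)$ with $r$ the indicator of $U\times V$.

\paragraph{Weak and strong solutions.}
A point $\bw$ is an approximate \emph{weak} solution on a set $C$ when
\begin{equation}\label{eq:gap}
\Gap_C(\bw)=\sup\{\langle\bh,\bw-\bx\rangle:\ \bx\in C,\ \bh\in H(\bx)\}
\end{equation}
is small. This quantity is at most the primal-dual gap over $C$ for min-max problems, and at most the suboptimality over $C$ for minimization. Any solver for those criteria is thus a solver for \eqref{eq:gap}.

A point $\bx$ is an approximate \emph{strong} solution when its tangent residual
\begin{equation*}
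\res(\bx)=\inf\{\|\bh\|_*:\ \bh\in H(\bx)\}
\end{equation*}
is small. The residual is the gradient norm for unconstrained problems. In general it dominates the norm of the gradient mapping for every step size (\Cref@placeholder{}Lemma~\ref{lem:prox}), so we state our guarantees for it.

A small residual gives a small gap. The direct conversion in the other direction is expensive: for an $L$-Lipschitz operator it needs a gap of order $\varepsilon^2/L$ to produce a residual $\varepsilon$. It turns the $\varepsilon^{-2}$ complexity of stochastic mirror-prox \cite{JNT11} into $\varepsilon^{-4}$.

\paragraph{Complexity.}
Better bounds have come from algorithms designed for the residual. In the deterministic Euclidean case these are anchored methods \cite{Dia20,YR21}. In the stochastic case they use the recursive regularization of Allen-Zhu \cite{All18}, which was developed further in \cite{FSS19,LOZ23} and carried to unconstrained min-max problems by Chen and Luo \cite{CL24}.

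Our starting point is the work of Alacaoglu \cite{Ala26}, which proves an $\widetilde O(\varepsilon^{-2})$ bound for constrained Euclidean problems under the Blum-Gladyshev variance condition. It asks for a simpler construction, for an analysis that does not perturb the operator, and for an extension to general inclusions. Near-optimal bounds for stochastic inclusions also appear in \cite{JLZ26} and, with a single loop, in \cite{LK26}. A further logarithmic factor is saved for unconstrained equations in Hilbert space in \cite{TPKO26}.

Outside Hilbert space, small gradients have been studied for convex minimization \cite{DG24,KPO23}. Recursive regularization has been used there for the gap of private algorithms \cite{BGM24} and for nonexpansive maps \cite{DGM26}. Nonexpansive maps do not give monotone operators in such spaces, so the last line of work concerns a different class.

Each of these results treats a particular geometry and oracle. We answer the general question behind them: \emph{how much harder than a weak solution can a strong solution be?} Apart from one evaluation of the operator, the answer is a logarithmic number of gap computations at a logarithmically finer accuracy (Theorem~\ref{th:equiv}). Table~\ref{tab} lists some consequences.

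\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
 & \textbf{Geometry} & \textbf{Noise} & \textbf{Oracle complexity}\\
\midrule
\cite{CL24} (unconstrained) & Euclidean & bounded variance & $\widetilde O(\varepsilon^{-2})$\\
\cite{Ala26} & Euclidean & Blum-Gladyshev & $O(\varepsilon^{-2}\log^5\varepsilon^{-1})$\\
\cite{LK26} & Euclidean & bounded variance & $O(\varepsilon^{-2}\log^3\varepsilon^{-1})$\\
\cite{JNT11}, direct conversion & $2$-uniformly convex & bounded variance & $O(\varepsilon^{-4})$\\
Corollary~\ref{cor:uc} & $q$-uniformly convex & local moment of order $\frac q{q-1}$ & $O(\varepsilon^{-q}\log^{q+1}\varepsilon^{-1})$\\
Theorem~\ref{th:equiv} & any norm & any oracle & as for gap and estimation, up to logs\\
\midrule
\cite{FS16} & $n\times n$ game & entry queries & $\widetilde O(n\varepsilon^{-4})$\\
Corollary~\ref{cor:games} & $n\times n$ game & entry queries, possibly noisy & $\widetilde O(n\varepsilon^{-2})$\\
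\bottomrule
\end{tabular}
\caption{Cost of a residual or gradient mapping of size $\varepsilon$. In the last two rows the output is an $\varepsilon$-well-supported equilibrium.}
\label{tab}
\end{table}

\subsection{Notation and Preliminaries}
We write $\cB(\bc,R)$ for the closed ball with center $\bc$ and radius $R$, $\mathbb B=\cB(0,1)$ for the unit ball, and $\cD$ for the closure of $\dom H$. Every algorithm is given a point $\bz_0$ and a number $D$ such that \eqref{eq:mi} has a solution $\bx^\star\in\cB(\bz_0,D)$.

\begin{assumption}\label{asp:lip}
$H=F+\partial r$, where $r\colon E\to(-\infty,\infty]$ is a known proper closed convex function, and $F\colon E\to E^*$ is monotone with $\|F(\bx)-F(\by)\|_*\le L\|\bx-\by\|$ for some $L>0$.
\end{assumption}

For $\eta>0$ and $\bg\in E^*$, let
\begin{equation*}
P_\eta(\bz,\bg)\in\argmin_{\bx}\ \langle\bg,\bx\rangle+r(\bx)+\frac1{2\eta}\|\bx-\bz\|^2,
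\qquad
\cG_{\eta,H}(\bz)=\frac1\eta\|\bz-P_\eta(\bz,F(\bz))\|.
\end{equation*}
Any minimizer may be used. In the Euclidean case, $\cG_{\eta,H}$ is the norm of the usual gradient mapping.

We use the following classical facts \cite{Roc70,BC17}. In finite dimension they do not depend on the norm.

\begin{fact}\label{fact}
Let $H_1$ and $H_2$ be maximally monotone. Then $H_1$ has a closed graph and the closure of $\dom H_1$ is convex. If $\dom H_1$ is bounded, then $H_1$ has a zero. If $\dom H_1$ meets the interior of $\dom H_2$, then $H_1+H_2$ is maximally monotone. Subdifferentials of proper closed convex functions, and continuous monotone maps defined on all of $E$, are maximally monotone.
\end{fact}

The next assumption is needed only for Corollary~\ref{cor:uc}. It restricts the noise on one ball, so the noise may grow arbitrarily elsewhere.

\begin{assumption}\label{asp:uc}
There are $q\ge2$, $\Theta<\infty$ and a continuously differentiable $\psi\colon E\to\R$ such that $\max_{\mathbb B}\psi-\min_{\mathbb B}\psi\le\Theta$ and
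\begin{equation*}
V_\psi(\by,\by'):=\psi(\by)-\psi(\by')-\langle\nabla\psi(\by'),\by-\by'\rangle\ge\|\by-\by'\|^q
\qquad(\by,\by'\in\mathbb B).
\end{equation*}
With $q'=q/(q-1)$, each oracle call at $\bx\in\cB(\bz_0,2D)$ uses a fresh sample $\xi$ and satisfies
\begin{equation*}
\E F_\xi(\bx)=F(\bx),\qquad \E\|F_\xi(\bx)-F(\bx)\|_*^{q'}\le\sigma^{q'}.
\end{equation*}
\end{assumption}

Multiples of $\|\cdot\|_p^2$ and $\|\cdot\|_p^p$ give the standard examples \cite{NY83,BCL94}:
\begin{itemize}
\item $\ell_p$ with $1<p\le2$ has $q=2$ and $\Theta=1/(p-1)$;
\item $\ell_1^d$ and the nuclear norm on $d\times d$ matrices have $q=2$ and $\Theta=O(\log d)$;
\item $\ell_p$ with $p\ge2$ has $q=p$ and $\Theta=2^p$.
\end{itemize}
Since $\mathbb B$ has diameter $2$, the exponent $q$ can be raised to any $\tilde q>q$ by multiplying $\psi$ by $2^{\tilde q-q}$. This covers noise with infinite variance.

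\section{Algorithm \& Statement of Main Results}

\begin{algorithm}[t]
\caption{$\mathtt{Halving}(\bz_0,D,S)$}
\label{alg:half}
\begin{algorithmic}
\STATE $R_0=2D$
\FOR{$s=0,1,\dots,S-1$}
\STATE Run any gap solver on $\cB_s=\cB(\bz_s,R_s)$, and let $\bw_s\in\cB_s\cap\cD$ be its output
\STATE $\bz_{s+1}=\frac12(\bz_s+\bw_s)$, \quad $R_{s+1}=\frac12R_s$
\ENDFOR
\STATE \textbf{Output:} $\bz_S$. Under Assumption~\ref{asp:lip}, also estimate $F(\bz_S)$ by some $\bg$ and output $\hat\bx=P_{1/L}(\bz_S,\bg)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Halving -- Algorithm~\ref{alg:half}.}
The solver is always applied to the original operator, restricted to a ball. The balls are not required to contain a solution, and in general they do not. What the algorithm preserves is the ratio of gap to radius. The new ball lies inside the old one and the gap is convex, so a half step divides the inherited gap by two, exactly as it divides the radius. On a small ball, this ratio bounds the residual.

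Restarting on shrinking balls is a classical way to exploit a growth condition \cite{NN85,JN14,HK14}, and contractions of the feasible set are used for function values in \cite{DN23}. The division of the accuracy among geometrically spaced scales is as in \cite{All18}. What is new here, to our knowledge, is that the half step controls the residual with no growth condition and no regularizer.

\begin{theorem}\label{th:main}
Let $H$ be maximally monotone, with a zero in $\cB(\bz_0,D)$. In Algorithm~\ref{alg:half}, let the points $\bw_s\in\cB_s\cap\cD$ be arbitrary, and put
\begin{equation*}
\Gamma=\sum_{s=0}^{S-1}\frac{\Gap_{\cB_s}(\bw_s)}{R_s}.
\end{equation*}
Then the balls $\cB_s$ are nested, the interior of each meets $\dom H$, and there is a point $\bx$ with
\begin{equation}\label{eq:near}
\|\bx-\bz_S\|\le2^{1-S}D\qquad\text{and}\qquad\res(\bx)\le2\Gamma.
\end{equation}
If Assumption~\ref{asp:lip} holds, then for every $\eta>0$,
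\begin{equation}\label{eq:final}
\cG_{\eta,H}(\hat\bx)\le\res(\hat\bx)\le8\Gamma+12\cdot2^{-S}LD+5\|\bg-F(\bz_S)\|_*.
\end{equation}
\end{theorem}

These bounds hold on every run. Guarantees in expectation, tail bounds and data-dependent bounds for the solver therefore all carry over. The bound \eqref{eq:near} needs no continuity. It gives near-stationarity in the sense of \cite{DD18} for nonsmooth problems and general inclusions.

In the rest of the paper, $0<\varepsilon\le LD$ and
\begin{equation}\label{eq:S}
S=\lceil\log_2(48LD/\varepsilon)\rceil.
\end{equation}

\subsection{Complexity for Arbitrary Norms and Oracles}
Let $\cP$ be any family of pairs consisting of a monotone $L$-Lipschitz operator $F$ and a randomized oracle that uses fresh randomness at each call. The oracle may be biased, and it may return function values, components of a sum, derivatives, or anything else. Define the following least numbers of calls, in the worst case over $\cP$ and over the inputs.
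\begin{itemize}
\item $T_\gap(D,\epsilon)$: given $r$ and a ball $\cB$ of radius $R\le D$ whose interior meets $\dom r$, find $\bw\in\cB\cap\cD$ with $\E\,\Gap_\cB(\bw)\le\epsilon R$.
\item $T_\est(\epsilon)$: given $\bz$, find $\bg$ with $\E\|\bg-F(\bz)\|_*\le\epsilon$.
\item $T_\res(D,\varepsilon)$: given $r$ and $\bz_0$ such that $F+\partial r$ has a zero in $\cB(\bz_0,D)$, find $\hat\bx$ with $\E\,\res(\hat\bx)\le\varepsilon$.
\end{itemize}

\begin{theorem}\label{th:equiv}
For every finite-dimensional normed space and every family $\cP$,
\begin{equation*}
\max\{T_\gap(D,2\varepsilon),\,T_\est(2\varepsilon)\}\ \le\ T_\res(D,\varepsilon)\ \le\ S\cdot T_\gap\Big(2D,\frac{\varepsilon}{16S}\Big)+T_\est\Big(\frac\varepsilon{20}\Big).
\end{equation*}
\end{theorem}

For complexities of polynomial growth, the two sides agree up to a power of $S$. Some loss is unavoidable. In the Euclidean case with variance $\sigma^2$, the statistical cost of the gap is $O(\sigma^2/\varepsilon^2)$ \cite{JNT11}, whereas that of the residual is $\Omega(\sigma^2\varepsilon^{-2}\log(LD/\varepsilon))$ \cite{FSS19}. However, terms that decrease with the radius lose only a constant.

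\begin{corollary}\label{cor:transfer}
Let Assumption~\ref{asp:lip} hold. Suppose that on each ball $\cB\subseteq\cB_0$ of radius $R$ whose interior meets $\dom r$, and for each $\epsilon>0$, a solver attains $\E\,\Gap_\cB(\bw)\le\epsilon R$ with at most
\begin{equation*}
a_0+a_1(R/\epsilon)^\beta+a_2\,\epsilon^{-q}
\end{equation*}
calls, where $\beta,q>0$. Then Algorithm~\ref{alg:half} attains $\E\,\res(\hat\bx)\le\varepsilon$ with one estimate of $F$ to accuracy $\varepsilon/20$ and at most
\begin{equation*}
a_0S+\frac{a_1}{1-2^{-\beta/2}}\Big(\frac{256D}{\varepsilon}\Big)^\beta+a_2S\Big(\frac{32S}{\varepsilon}\Big)^q
\end{equation*}
further calls.
\end{corollary}

As an illustration, consider an $L$-smooth convex function on $\ell_p$ with $2\le p<\infty$. The method of \cite{NN85} has error $O_p(LR^2N^{-(p+2)/p})$ after $N$ gradients on a ball of radius $R$. Corollary~\ref{cor:transfer} then gives a gradient of norm $\varepsilon$ after $O_p((LD/\varepsilon)^{p/(p+2)})$ gradients. This is the exponent of the lower bound in \cite{DG24}; we claim no priority for attaining it.

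\subsection{Complexity for Uniformly Convex Geometries}
\begin{corollary}\label{cor:uc}
Let Assumptions~\ref{asp:lip} and~\ref{asp:uc} hold. Algorithm~\ref{alg:half}, with Algorithm~\ref{alg:smp} as its solver, attains $\E\,\res(\hat\bx)\le\varepsilon$ with
\begin{equation*}
O\left(\Theta\Big(\frac{LD}{\varepsilon}\Big)^{q/2}+\Theta\Big(\frac\sigma\varepsilon\Big)^{q}\log^{q+1}\Big(\frac{2LD}{\varepsilon}\Big)\right)
\end{equation*}
oracle calls, where the hidden constant depends only on $q$.
\end{corollary}

For $\sigma=0$ and $q=2$, this extends the $O(LD/\varepsilon)$ rate of anchored methods beyond Hilbert space. The power of $\sigma/\varepsilon$ is optimal in $\ell_p$ (Remark~\ref{rem:lower}).

In the Euclidean setting of \cite{Ala26}, the variance at $\bx$ is at most $B^2\|\bx-\bz_0\|^2+G^2$, so $\sigma^2=4B^2D^2+G^2$. We obtain
\begin{equation*}
O\left(\frac{LD}{\varepsilon}+\frac{B^2D^2+G^2}{\varepsilon^2}\log^3\frac{2LD}{\varepsilon}\right)
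\end{equation*}
calls, compared with $((L^2+B^2)D^2+G^2)\varepsilon^{-2}$ times a fifth power of a logarithm there. On the other hand, our parameters use $D$ and $G$, which \cite{Ala26} avoids.

For the Lagrangian in \eqref{eq:examples} with smooth $f_0$, the norm $(\|\bu\|_2^2+\|\bv\|_1^2)^{1/2}$ has $q=2$ and $\Theta=O(\log m)$. A residual $\varepsilon$ then gives $\|\nabla f_0(\bu)+A^\top\bv\|_2\le\varepsilon$, violates no constraint by more than $\varepsilon$, and has $v_i>0$ only on constraints with slack at most $\varepsilon$.

\subsection{Complexity for Matrix Games}
For $A\in[-1,1]^{m\times n}$ and $(\bu,\bv)\in\Delta_n\times\Delta_m$, define
\begin{equation*}
W(\bu,\bv)=\Big[\max_{i:u_i>0}(A^\top\bv)_i-\min_i(A^\top\bv)_i\Big]+\Big[\max_j(A\bu)_j-\min_{j:v_j>0}(A\bu)_j\Big].
\end{equation*}
If $W\le\varepsilon$, then every pure strategy in use is an $\varepsilon$-best response; that is, the pair is an $\varepsilon$-\emph{well-supported} equilibrium. An ordinary $\varepsilon$-equilibrium of an $n\times n$ game can be found in time $\widetilde O(n/\varepsilon^2)$ \cite{GK95}. For a well-supported one, the best sublinear bound we know is $O(n\log n/\varepsilon^4)$ queries \cite{FS16}.

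\begin{corollary}\label{cor:games}
Let $k=\max\{m,n\}\ge2$ and $0<\varepsilon\le1/2$. There is a randomized algorithm that reads
\begin{equation*}
O\big(k\log k\cdot\varepsilon^{-2}\log^3(1/\varepsilon)\big)
\end{equation*}
entries of $A$ and returns a pair with $\E\,W(\hat\bu,\hat\bv)\le\varepsilon$. Its number of arithmetic operations is larger by a factor $O(\log k)$. The same holds if each read returns an independent unbiased estimate in $[-1,1]$.
\end{corollary}

Markov's inequality converts this to any constant success probability. With noisy entries the bound is optimal up to logarithms: when $m=1$, any strategy in the support is an $\varepsilon$-best arm, and finding one takes $\Omega(n/\varepsilon^2)$ samples \cite{MT04}.

\section{Analysis for Subsolvers}
Both solvers are built from standard methods. We give the proofs because we need the dependence on the radius.

\subsection{Stochastic Mirror-Prox on a Ball}

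\begin{algorithm}[t]
\caption{Stochastic mirror-prox on $\cB(\bc,R)$ with $N$ iterations}
\label{alg:smp}
\begin{algorithmic}
\STATE $\tau=(\Theta/N)^{1/q}$, \quad $\alpha=\tau^q/(LR\tau^2+2\sigma\tau)$, \quad $\phi(\by)=r(\bc+R\by)/R$, \quad $\by_0=\argmin_{\mathbb B}\psi$
\FOR{$t=0,1,\dots,N-1$}
\STATE $\bg_t=F_{\xi_t}(\bc+R\by_t)$, \quad $\by_{t+1/2}=\argmin_{\by\in\mathbb B}\ \alpha\langle\bg_t,\by\rangle+\alpha\phi(\by)+V_\psi(\by,\by_t)$
\STATE $\bg_{t+1/2}=F_{\xi_{t+1/2}}(\bc+R\by_{t+1/2})$, \quad $\by_{t+1}=\argmin_{\by\in\mathbb B}\ \alpha\langle\bg_{t+1/2},\by\rangle+\alpha\phi(\by)+V_\psi(\by,\by_t)$
\ENDFOR
\STATE \textbf{Output:} $\bw=\bc+\frac RN\sum_{t=0}^{N-1}\by_{t+1/2}$
\end{algorithmic}
\end{algorithm}

The next lemma follows \cite{Nem04,JNT11}, with uniform convexity used as in \cite{NY83,VYB22}. We rely on two elementary inequalities. First, if $\by^+$ minimizes $\alpha\langle\bg,\cdot\rangle+\alpha\phi+V_\psi(\cdot,\by')$ over $\mathbb B$, then its optimality condition gives, for all $\by\in\mathbb B$,
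\begin{equation}\label{eq:three}
\alpha\big[\langle\bg,\by^+-\by\rangle+\phi(\by^+)-\phi(\by)\big]\le V_\psi(\by,\by')-V_\psi(\by,\by^+)-V_\psi(\by^+,\by').
\end{equation}
Second, Young's inequality gives, for $a,b\ge0$,
\begin{equation}\label{eq:young}
ab\le\sigma\tau\big[(a/\sigma)^{q'}+(b/\tau)^q\big].
\end{equation}
When $\sigma=0$, all noise terms below vanish and are omitted.

\begin{lemma}\label{lem:smp}
Let Assumptions~\ref{asp:lip} and~\ref{asp:uc} hold, and let $\cB=\cB(\bc,R)\subseteq\cB(\bz_0,2D)$ meet $\dom r$. The output of Algorithm~\ref{alg:smp} lies in $\cB\cap\dom r$ and satisfies
\begin{equation*}
\E\,\Gap_\cB(\bw)\le R\,(2LR\tau^2+6\sigma\tau).
\end{equation*}
\end{lemma}

\begin{proof}
The first claim follows from convexity. For $i\in\{t,t+\frac12\}$, let $\be_i=\bg_i-F(\bc+R\by_i)$ be the noise. Put $a_t=\|\by_{t+1/2}-\by_t\|$ and $b_t=\|\by_{t+1/2}-\by_{t+1}\|$. Apply \eqref{eq:three} to the second update at $\by$, and to the first update at $\by_{t+1}$. Adding the two gives
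\begin{equation}\label{eq:step}
\langle\bg_{t+1/2},\by_{t+1/2}-\by\rangle+\phi(\by_{t+1/2})-\phi(\by)
\le\frac{V_\psi(\by,\by_t)-V_\psi(\by,\by_{t+1})}{\alpha}+\delta_t,
\end{equation}
where Lipschitz continuity and uniform convexity allow us to take
\begin{equation*}
\delta_t=\big(LRa_t+\|\be_t\|_*+\|\be_{t+1/2}\|_*\big)b_t-\frac{a_t^q+b_t^q}{\alpha}.
\end{equation*}
Since $x^2\le1+x^q$ for $x\ge0$, we have
\begin{equation*}
a_tb_t\le\tau^2\Big[1+\tfrac12(a_t/\tau)^q+\tfrac12(b_t/\tau)^q\Big].
\end{equation*}
We bound the two noise terms by \eqref{eq:young}. By the choice of $\alpha$, the resulting coefficients of $a_t^q$ and $b_t^q$ are nonpositive. Hence $\E\delta_t\le LR\tau^2+2\sigma\tau$.

Now let $\bx=\bc+R\by\in\cB$ and $\bh\in H(\bx)$. Monotonicity of $F$ and the subgradient inequality for $r$ give
\begin{equation*}
\frac{\langle\bh,\bw-\bx\rangle}{R}\le\frac1N\sum_t\Big[\langle\bg_{t+1/2}-\be_{t+1/2},\by_{t+1/2}-\by\rangle+\phi(\by_{t+1/2})-\phi(\by)\Big].
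\end{equation*}
Because $\by_0$ minimizes $\psi$ on $\mathbb B$, we have $V_\psi(\by,\by_0)\le\Theta$. Summing \eqref{eq:step} and taking the supremum over $(\bx,\bh)$ yields
\begin{equation*}
\frac{\Gap_\cB(\bw)}R\le\frac\Theta{\alpha N}+\frac1N\sum_t\delta_t+\Big\|\frac1N\sum_t\be_{t+1/2}\Big\|_*-\frac1N\sum_t\langle\be_{t+1/2},\by_{t+1/2}\rangle.
\end{equation*}
The first term equals $LR\tau^2+2\sigma\tau$, and the second has at most this expectation. The third has expectation at most $2\sigma\tau$ by Lemma~\ref{lem:mart}. The last has mean zero.
\end{proof}

\subsection{Sampling on a Ball in the Simplex}\label{sec:sample}
For the matrix game, let $F(\bu,\bv)=(A^\top\bv,-A\bu)$ and let $r$ be the indicator of $\Delta_n\times\Delta_m$. We use the norm
\begin{equation}\label{eq:gamenorm}
\|(\ba,\bb)\|=\tfrac12\max\{\|\ba\|_1,\|\bb\|_1\},\qquad\|(\ba,\bb)\|_*=2(\|\ba\|_\infty+\|\bb\|_\infty).
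\end{equation}

\begin{lemma}\label{lem:sample}
Let $\cB$ be a ball of radius $R$ centered in $\Delta_n\times\Delta_m$. Reading $N$ rows and $N$ columns of $A$, and using $O(Nk\log k)$ operations, one can find a feasible $\bw\in\cB$ with
\begin{equation*}
\E\,\Gap_\cB(\bw)\le8R\sqrt{2\ln(2k)/N}.
\end{equation*}
\end{lemma}

\begin{proof}
A ball of radius at least $1$ contains the whole feasible set, so we may assume $R\le1$. The feasible part of $\cB$ is a product of one set for each player. We describe the first player; the second is symmetric. Its set is $C=\{\bu\in\Delta_n:\|\bu-\bc\|_1\le2R\}$, where $\bc$ is its block of the center. We claim that
\begin{equation}\label{eq:decomp}
C=\{\bc+R(\bp-\bq):\ \bp\in\Delta_n,\ \bq\in Q\},\qquad Q=\{\bq\in\Delta_n:\ R\bq\le\bc\}.
\end{equation}
The right-hand side is clearly contained in $C$. Conversely, take $\bu\in C$ and let $\theta=\frac12\|\bu-\bc\|_1\le R$. The vector $\min\{\bu,\bc\}$ has mass $1-\theta\ge R-\theta$, so there is $0\le\ba\le\min\{\bu,\bc\}$ of mass $R-\theta$. Then $R\bp=(\bu-\bc)_++\ba$ and $R\bq=(\bc-\bu)_++\ba\le\bc$ give the required representation.

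In round $t$, the player uses $\bu_t=\bc+R(\bp_t-\bq_t)$ and receives the row $\bg_t=A_{j:}$ with $j\sim\bv_t$. It updates $\bp_t$ on $\Delta_n$ with loss $\bg_t$, and $\bq_t$ on $Q$ with loss $-\bg_t$. Both updates are entropic mirror descent started at the point of maximum entropy, with coordinates where $c_i=0$ omitted from $Q$. For losses in $[-1,1]^n$, each has regret at most $\sqrt{2N\ln k}$ \cite{BT03}. The entropic projection of $\tilde\bq$ onto $Q$ has coordinates $\min\{c_i/R,\kappa\tilde q_i\}$, and the normalizing constant $\kappa$ is found by sorting.

Let $\be_t=\bg_t-A^\top\bv_t$. By \eqref{eq:decomp} and the two regret bounds, for every $\bu\in C$,
\begin{equation*}
\sum_t\langle A^\top\bv_t,\bu_t-\bu\rangle\le2R\sqrt{2N\ln k}+2R\Big\|\sum_t\be_t\Big\|_\infty-\sum_t\langle\be_t,\bu_t-\bc\rangle.
\end{equation*}
The last sum has mean zero. Each coordinate of $\be_t$ is a martingale difference whose conditional range has length at most $2$. Hoeffding's lemma and the usual bound on a maximum therefore give
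\begin{equation}\label{eq:hoeff}
\E\Big\|\sum_t\be_t\Big\|_\infty\le\sqrt{2N\ln(2k)}.
\end{equation}
Finally, let $\bw$ be the average of the points $\bx_t=(\bu_t,\bv_t)$. For feasible $\bx\in\cB$ and $\bh\in H(\bx)$, monotonicity gives $\langle\bh,\bw-\bx\rangle\le\frac1N\sum_t\langle F(\bx_t),\bx_t-\bx\rangle$. Adding the bounds for the two players completes the proof.
\end{proof}

\section{Analysis of the Reduction}
The analysis follows a second sequence, which starts at the unknown solution and takes the same half steps as the algorithm.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define
\begin{equation*}
\tilde\bz_0=\bx^\star,\qquad\tilde\bz_{s+1}=\tfrac12(\tilde\bz_s+\bw_s).
\end{equation*}
Since $\cD$ is convex, $\tilde\bz_s\in\cD$ for every $s$. The difference $\tilde\bz_s-\bz_s$ is halved at each stage, so $\|\tilde\bz_s-\bz_s\|\le2^{-s}D=R_s/2$. Thus
\begin{equation}\label{eq:inside}
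\cB(\tilde\bz_s,R_s/2)\subseteq\cB_s.
\end{equation}
In particular, the interior of $\cB_s$ meets $\dom H$. Moreover, $\|\bz_{s+1}-\bz_s\|=\frac12\|\bw_s-\bz_s\|\le R_s/2$, which shows that $\cB_{s+1}\subseteq\cB_s$.

The function $\Gap_C$ is a supremum of affine functions, so it is convex, and it increases with $C$. Therefore
\begin{equation*}
\Gap_{\cB_{s+1}}(\tilde\bz_{s+1})\le\Gap_{\cB_s}(\tilde\bz_{s+1})\le\tfrac12\Gap_{\cB_s}(\tilde\bz_s)+\tfrac12\Gap_{\cB_s}(\bw_s).
\end{equation*}
Dividing by $R_{s+1}=R_s/2$ gives the key inequality
\begin{equation}\label{eq:key}
\frac{\Gap_{\cB_{s+1}}(\tilde\bz_{s+1})}{R_{s+1}}\le\frac{\Gap_{\cB_s}(\tilde\bz_s)}{R_s}+\frac{\Gap_{\cB_s}(\bw_s)}{R_s}.
\end{equation}
By monotonicity, $\Gap_{\cB_0}(\bx^\star)\le0$. Summing \eqref{eq:key} gives $\Gap_{\cB_S}(\tilde\bz_S)\le\Gamma R_S$.

We may assume $\Gamma<\infty$, since otherwise the bounds on the residual are vacuous. By \eqref{eq:inside}, the gap of $\tilde\bz_S$ on $\cB(\tilde\bz_S,R_S/2)$ is also at most $\Gamma R_S$. Lemma~\ref{lem:br} provides a point $\bx$ in that ball with $\res(\bx)\le2\Gamma$. As $\bx\in\cB_S$ and $R_S=2^{1-S}D$, this proves \eqref{eq:near}.

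Finally, \eqref{eq:final} follows from Lemma~\ref{lem:prox} with $\bz=\bz_S$ and $\delta=2^{1-S}D$.
\end{proof}

\section{Complexity Analysis}
With $S$ as in \eqref{eq:S}, the middle term of \eqref{eq:final} is at most $\varepsilon/4$. Suppose that, conditionally on the past, stage $s$ satisfies $\E\,\Gap_{\cB_s}(\bw_s)\le\epsilon_sR_s$. Taking expectations in \eqref{eq:final} shows that
\begin{equation}\label{eq:budget}
\sum_{s=0}^{S-1}\epsilon_s\le\frac\varepsilon{16}
\quad\text{and}\quad
\E\|\bg-F(\bz_S)\|_*\le\frac\varepsilon{20}
\qquad\Longrightarrow\qquad
\E\,\res(\hat\bx)\le\varepsilon.
\end{equation}

\subsection{Arbitrary Norms and Oracles}
\begin{proof}[Proof of Theorem~\ref{th:equiv}]
All balls in Algorithm~\ref{alg:half} have radius at most $2D$, and their interiors meet $\dom r$. The upper bound is therefore \eqref{eq:budget} with $\epsilon_s=\varepsilon/(16S)$.

For the lower bounds, fix an algorithm attaining $T_\res(D,\varepsilon)$.

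To solve a gap problem on a ball $\cB$ of radius $R\le D$, let $r'$ be the sum of $r$ and the indicator of $\cB$. By Fact~\ref{fact}, the operator $H'=F+\partial r'$ has a zero in $\cB$. Run the algorithm on $H'$ from the center of $\cB$, and call its output $\bw$. Almost surely $\bw\in\cB\cap\dom r$, because its residual is finite. For $\bx\in\cB$, $\bh\in H(\bx)\subseteq H'(\bx)$ and $\bh'\in H'(\bw)$, monotonicity gives
\begin{equation*}
\langle\bh,\bw-\bx\rangle\le\langle\bh',\bw-\bx\rangle\le2R\|\bh'\|_*.
\end{equation*}
Hence $\E\,\Gap_\cB(\bw)\le2\varepsilon R$.

To estimate $F(\bz)$, choose a Euclidean norm $|\cdot|\ge\|\cdot\|$ and let $\delta=\min\{D,\varepsilon/L\}$. Run the algorithm from $\bz$ with the barrier $r(\bx)=-\ln(\delta^2-|\bx-\bz|^2)$, taken to be $+\infty$ when $|\bx-\bz|\ge\delta$. By Fact~\ref{fact}, this problem has a solution in $\cB(\bz,D)$. The output $\hat\bx$ almost surely satisfies $\|\hat\bx-\bz\|<\delta$. The estimate $\bg=-\nabla r(\hat\bx)$ then has
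\begin{equation*}
\E\|\bg-F(\bz)\|_*\le\E\|F(\hat\bx)+\nabla r(\hat\bx)\|_*+L\delta\le2\varepsilon.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Take
\begin{equation*}
\epsilon_s=\frac\varepsilon{32}\Big(\frac1S+\frac{2^{-s/2}}4\Big).
\end{equation*}
Since $\sum_{s\ge0}2^{-s/2}<4$, these accuracies satisfy \eqref{eq:budget}. They also satisfy $R_s/\epsilon_s\le256\cdot2^{-s/2}D/\varepsilon$ and $1/\epsilon_s\le32S/\varepsilon$. Summing the costs of the $S$ stages gives the claim.
\end{proof}

\subsection{Uniformly Convex Geometries}
\begin{proof}[Proof of Corollary~\ref{cor:uc}]
By Lemma~\ref{lem:smp}, a gap of $\epsilon R$ is reached after
\begin{equation*}
N=\big\lceil\Theta\max\{(4LR/\epsilon)^{q/2},\,(12\sigma/\epsilon)^q\}\big\rceil
\end{equation*}
iterations, each with two calls. Thus Corollary~\ref{cor:transfer} applies with
\begin{equation*}
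a_0=2,\qquad a_1=2\Theta(4L)^{q/2},\qquad\beta=q/2,\qquad a_2=2\Theta(12\sigma)^q.
\end{equation*}
By Lemma~\ref{lem:mart}, the average of $1+\lceil\Theta(40\sigma/\varepsilon)^q\rceil$ calls at $\bz_S\in\cB_0$ has the accuracy required in \eqref{eq:budget}.

Some point of $\mathbb B$ is at distance at least $1$ from the minimizer of $\psi$, so $\Theta\ge1$. Since $S=O(LD/\varepsilon)$, the term $a_0S$ is absorbed in the first term of the bound.
\end{proof}

\begin{remark}\label{rem:lower}
A classical example \cite{NY83} shows that the power $q=p$ is necessary in $\ell_p^d$ for $p\ge2$. Let $F$ be a constant vector $\bg$ whose entries are independent and uniform in $\{\pm a\}$, with $a=\sigma/(2d)$. Let the oracle return one uniformly chosen coordinate of $\bg$, multiplied by $d$. Its error has dual norm at most $\sigma$. Let $r$ be the indicator of a cube centered at $\bz_0$ and contained in $\cB(\bz_0,D)$.

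If $M$ coordinates of $\hat\bx$ are not at their optimal endpoint, then $\res(\hat\bx)\ge aM^{1-1/p}\ge aMd^{-1/p}$. After at most $d/2$ calls, half of the signs are unseen, so $\E M\ge d/4$ and $\E\,\res(\hat\bx)\ge\sigma d^{-1/p}/8$. Taking $d$ just below $(\sigma/(8\varepsilon))^p$ shows that $\Omega_p((\sigma/\varepsilon)^p)$ calls are needed.
\end{remark}

\subsection{Matrix Games}
\begin{proof}[Proof of Corollary~\ref{cor:games}]
In the norm \eqref{eq:gamenorm}, we can take $L=8$, $D=1$ and any feasible $\bz_0$. All centers $\bz_s$ are then feasible.

We first identify the residual. The normal cone of $\Delta_n$ at $\bu$ consists of the vectors $\lambda\mathbf 1-\ba$, where $\lambda\in\R$ and $\ba\ge0$ vanishes on the support of $\bu$. Hence, for any $\bh\in\R^n$,
\begin{equation*}
\min_{\lambda,\ba}\|\bh+\lambda\mathbf 1-\ba\|_\infty=\tfrac12\Big(\max_{i:u_i>0}h_i-\min_ih_i\Big).
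\end{equation*}
Applying this to both players gives $\res(\bu,\bv)=W(\bu,\bv)$.

Run Algorithm~\ref{alg:half} with the solver of Lemma~\ref{lem:sample} and $N=\lceil2^{15}S^2\ln(2k)/\varepsilon^2\rceil$. This gives $\epsilon_s\le\varepsilon/(16S)$. Estimate $F(\bz_S)$ by averaging $N$ sampled rows and $N$ sampled columns. By \eqref{eq:hoeff}, the expected error is at most $4\sqrt{2\ln(2k)/N}\le\varepsilon/20$. Now \eqref{eq:budget} gives $\E\,W(\hat\bx)\le\varepsilon$. The number of entries read is $(S+1)N(m+n)$, and $S=O(\log(1/\varepsilon))$.

It remains to compute $\hat\bx=P_{1/L}(\bz_S,\bg)$. Under the constraint $\|\bx-\bz_S\|\le t$, each player minimizes its linear cost by moving mass up to $t$ from its most expensive coordinates to a cheapest one. The resulting value plus $Lt^2/2$ is a convex piecewise quadratic function of $t$ with at most $m+n$ breakpoints. It is minimized after sorting.

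The only properties of the sampled rows and columns that we used are unbiasedness and the range $[-1,1]$. The proof therefore covers noisy entries too.
\end{proof}

\section{Auxiliary Lemmas}
The first lemma is a local form of the Br{\o}ndsted-Rockafellar principle \cite{BR65}. For its global version for monotone operators, see \cite{BS99}.

\begin{lemma}\label{lem:br}
Let $H$ be maximally monotone, $\bc\in\cD$ and $R>0$. If $\gamma=\Gap_{\cB(\bc,R)}(\bc)$ is finite, then some $\bx\in\cB(\bc,R)$ has $\res(\bx)\le\gamma/R$.
\end{lemma}

\begin{proof}
Fix $\lambda>\max\{\gamma,0\}/R$. Let $\phi$ be the sum of $\lambda\|\cdot-\bc\|$ and the indicator of $\cB(\bc,R)$. Since $\bc\in\cD$, the interior of this ball meets $\dom H$. By Fact~\ref{fact}, $H+\partial\phi$ is maximally monotone with bounded domain, and so it has a zero $\bx$. We can write
\begin{equation*}
\bh+\lambda\bj+\bn=0,
\end{equation*}
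where $\bh\in H(\bx)$, $\|\bj\|_*\le1$, $\langle\bj,\bx-\bc\rangle=\|\bx-\bc\|$, and $\bn$ is normal to the ball at $\bx$. Therefore
\begin{equation*}
\gamma\ge\langle\bh,\bc-\bx\rangle=\lambda\|\bx-\bc\|+\langle\bn,\bx-\bc\rangle\ge\lambda\|\bx-\bc\|.
\end{equation*}
It follows that $\gamma\ge0$ and $\|\bx-\bc\|<R$. Hence $\bn=0$ and $\|\bh\|_*\le\lambda$.

Now let $\lambda\downarrow\gamma/R$. The pairs $(\bx,\bh)$ stay bounded and the graph of $H$ is closed, so a limit point has the required properties.
\end{proof}

The next lemma passes from a point near a strong solution to a strong solution that can be computed.

\begin{lemma}\label{lem:prox}
Let Assumption~\ref{asp:lip} hold. Then $\cG_{\eta,H}(\bx)\le\res(\bx)$ for all $\bx$ and $\eta>0$. Moreover, if $\|\bx-\bz\|\le\delta$, then for every $\bg\in E^*$,
\begin{equation*}
\res\big(P_{1/L}(\bz,\bg)\big)\le4\,\res(\bx)+6L\delta+5\|\bg-F(\bz)\|_*.
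\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $H(\bx)$ is nonempty, and we choose $\bh\in H(\bx)$ with $\|\bh\|_*=\res(\bx)$. Put
\begin{equation*}
\bp=P_\eta(\bz,\bg),\qquad t=\|\bp-\bz\|,\qquad\zeta=\|\bg-F(\bz)\|_*.
\end{equation*}
By optimality of $\bp$, there is $\bj$ with $\|\bj\|_*=t$, $\langle\bj,\bp-\bz\rangle=t^2$ and $-\bg-\bj/\eta\in\partial r(\bp)$. Also $\bh-F(\bx)\in\partial r(\bx)$. Monotonicity of $\partial r$ gives
\begin{equation*}
\langle\bj,\bp-\bx\rangle\le\eta\langle F(\bx)-\bg-\bh,\bp-\bx\rangle.
\end{equation*}
The left-hand side is at least $t^2-t\delta$, and $\|\bp-\bx\|\le t+\delta$. Thus
\begin{equation}\label{eq:t}
t(t-\delta)\le\eta\,\big(\res(\bx)+\zeta+L\delta\big)(t+\delta).
\end{equation}
With $\bz=\bx$, $\bg=F(\bx)$ and $\delta=0$, this is the first claim.

For the second, let $\eta=1/L$. If $t>3\delta$, then $t+\delta<2(t-\delta)$, and \eqref{eq:t} gives $Lt\le2(\res(\bx)+\zeta+L\delta)$. In either case,
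\begin{equation*}
Lt\le2\,\res(\bx)+2\zeta+3L\delta.
\end{equation*}
Since $F(\bp)-\bg-L\bj\in H(\bp)$, we have $\res(\bp)\le\zeta+2Lt$, which completes the proof.
\end{proof}

The last lemma is the standard bound on martingale averages, proved with the auxiliary sequence of \cite{JNT11}.

\begin{lemma}\label{lem:mart}
Let $\psi$ be as in Assumption~\ref{asp:uc}. Let $\be_0,\dots,\be_{N-1}$ be martingale differences in $E^*$ with $\E\|\be_t\|_*^{q'}\le\sigma^{q'}$. Then, with $\tau=(\Theta/N)^{1/q}$,
\begin{equation*}
\E\Big\|\frac1N\sum_t\be_t\Big\|_*\le2\sigma\tau.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Let $\alpha=\tau^{q-1}/\sigma$ and $\by_0=\argmin_{\mathbb B}\psi$, and let $\by_{t+1}$ minimize $-\alpha\langle\be_t,\cdot\rangle+V_\psi(\cdot,\by_t)$ over $\mathbb B$. Put $d_t=\|\by_{t+1}-\by_t\|$. By \eqref{eq:three} with $\phi=0$, for all $\by\in\mathbb B$,
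\begin{equation*}
\langle\be_t,\by-\by_t\rangle\le\frac{V_\psi(\by,\by_t)-V_\psi(\by,\by_{t+1})}\alpha+\|\be_t\|_*d_t-\frac{d_t^q}\alpha.
\end{equation*}
By \eqref{eq:young}, the last two terms sum to at most $\sigma\tau(\|\be_t\|_*/\sigma)^{q'}$. Average over $t$, maximize over $\by$, and take expectations. The terms $\langle\be_t,\by_t\rangle$ have mean zero, and $\Theta/(\alpha N)=\sigma\tau$.
\end{proof}

\section{Conclusions}
For monotone problems, the complexity of strong solutions is determined, up to logarithmic factors, by that of weak solutions and of estimating the operator. The reduction leaves the operator unchanged and applies to general inclusions. Any improved gap solver that accepts a ball constraint therefore gives a corresponding method for the residual.

The result has limits. It does not improve the best Hilbert-space bounds under bounded variance, and we have not determined the exact power of the logarithm in other norms. The algorithm also needs the radius $D$. The bound $\res(\hat\bx)\le\|\bg-F(\bz_S)\|_*+2L\|\hat\bx-\bz_S\|$ from the proof of Lemma~\ref{lem:prox} holds whether or not $D$ is correct, so a guess can be checked afterwards.

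Finally, the solver must handle the intersection of the feasible set with a ball. This is inexpensive on the simplex by \eqref{eq:decomp}, but it may cost more than a projection on other sets. It would be useful to know which other feasible sets admit a decomposition of this kind.

\end{document}
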